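\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\allowdisplaybreaks
\newcommand\floor[1]{\left\lfloor#1\right\rfloor}
\newcommand\ceil[1]{\left\lceil#1\right\rceil}
\newcommand\G{\mathcal{G}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator\forb{forb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\begin{document}
\title{Exact forbidden numbers in the intermediate case of exponential multivalued configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\forb(m,r,F)$ be the largest number of distinct columns that an $m$-rowed matrix over $\{0,1,\ldots,r-1\}$ can have without containing a row and column permutation of $F$. For $M=\left[\begin{smallmatrix}0&1\\0&1\\1&0\end{smallmatrix}\right]$, Peaslee, Sali and Yan bounded $\forb(m,r,M)$ from above by a maximum $H(m,\alpha)$ over all triangular choice multigraphs, and from below by the same maximum $H_2(m,\alpha)$ over the recursively constructed ones. They conjectured that the two maxima agree when $\alpha\geq2$, which would settle the case $r=3$. We prove that they agree for all $\alpha>0$, and indeed for every convex weight. This determines $\forb(m,r,M)$ exactly, by a one-variable recurrence, for all $m$ and all $r\geq3$. We also solve the recurrence asymptotically, with an explicit leading constant for every $r$. The known construction based on powers of two is asymptotically optimal for $3\leq r\leq24$, but it is not optimal for $r=25$, nor for almost any larger $r$.
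\end{abstract}

\section{Introduction}
An \emph{$r$-matrix} has all its entries in $\{0,1,\ldots,r-1\}$. It is \emph{simple} if no column is repeated, and we write $|A|$ for the number of columns of $A$. We say that $A$ \emph{avoids} $F$ if no submatrix of $A$ can be turned into $F$ by permuting rows and columns. The \emph{forbidden number} is
\[
\forb(m,r,F)=\max\{|A|\colon A\text{ is a simple $m$-rowed $r$-matrix avoiding }F\}.
\]

For $r=2$ the subject goes back to the theorem of Sauer \cite{Sauer}, Perles and Shelah \cite{Shelah}, and Vapnik and Chervonenkis \cite{VC}, by which $\forb(m,2,F)$ is polynomially bounded for every $(0,1)$-matrix $F$. See \cite{survey} for a survey. For $r\geq3$ the growth is exponential, as part of a dichotomy due to F\"uredi and Sali \cite{FS}. Exact exponential values were studied systematically by Dillon and Sali \cite{DS}, and further two-rowed cases were treated in \cite{PSY2}. Among the simple $3\times2$ and $3\times3$ $(0,1)$-matrices, the only case left open in \cite{DS} was
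\[
M=\begin{bmatrix}0&1\\0&1\\1&0\end{bmatrix}.
\]
The purpose of this paper is to determine $\forb(m,r,M)$. The closest earlier work is that of Peaslee, Sali and Yan \cite{PSY}, who connected the problem with the following objects.

\begin{definition}[\cite{PSY}]\label{def:tcm}
A \emph{triangular choice multigraph (TCM)} $\G$ on a set $V$ is given by choosing one of the three pairs in each triple of elements of $V$. The \emph{multiplicity} $m_e=m_e^{\G}$ of a pair $e\in V^{(2)}$ is the number of triples in which $e$ is chosen.

The \emph{join} of TCMs on disjoint non-empty sets $V_1,V_2$ is the TCM on $V_1\cup V_2$ that extends both, and in which each triple meeting both sets chooses the pair lying inside one of them. A TCM is \emph{2-recursive} if it has one vertex or is the join of two 2-recursive TCMs.

Let $H(m,\alpha)$ be the maximum of $\sum_e\alpha^{m_e}$ over all TCMs on $[m]$, and let $H_2(m,\alpha)$ be the maximum over the 2-recursive ones.
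\end{definition}

Throughout, $\alpha_r=\frac{r-1}{r-2}$, and $\lambda(\alpha)=\sum_{j\geq1}2^{j-1}\alpha^{-2^j}$ for $\alpha>1$.

\begin{thm}[{\cite[Theorems 1.5, 1.6 and 1.8]{PSY}}]\label{thm:PSY}
For all $m\geq1$ and $r\geq3$,
\begin{equation}\label{eq:sandwich}
H_2(m,\alpha_r)\leq\frac{\forb(m,r,M)-(r-1)^m-m(r-1)^{m-1}}{(r-2)^{m-2}}\leq H(m,\alpha_r).
\end{equation}
Moreover, $H(m,2)\leq\frac{83}{192}m2^{m-1}$, and $H_2(m,\alpha)\geq(\frac12\lambda(\alpha)-o(1))m\alpha^m$ for each $\alpha>1$.
\end{thm}

To our knowledge these bounds have not been improved, and they do not give the asymptotics of $\forb(m,r,M)$ for any $r\geq3$. It was conjectured in \cite[Conjectures 1.10 and 6.3]{PSY} that $H(m,\alpha)=H_2(m,\alpha)$ for $\alpha\geq2$. This range covers only $r=3$, and no conjecture was made for $r\geq4$.

Our first result proves both conjectures in a more general form. For a function $f$, put $w_f(\G)=\sum_ef(m_e^{\G})$.

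\begin{thm}\label{thm:convex}
Let $m\geq1$ and let $f\colon\mathbb{R}\to\mathbb{R}$ be convex. Then the maximum of $w_f$ over all TCMs on $[m]$ is attained by a 2-recursive TCM. In particular, $H(m,\alpha)=H_2(m,\alpha)$ for every $\alpha>0$.
\end{thm}

This closes the gap in \eqref{eq:sandwich} and gives our second result.

\begin{thm}\label{thm:exact}
For all $m\geq1$ and $r\geq3$,
\[
\forb(m,r,M)=(r-1)^m+m(r-1)^{m-1}+N_r(m),
\]
where $N_r(m)=(r-2)^{m-2}H(m,\alpha_r)$ is given by $N_r(1)=0$ and, for $m\geq2$,
\[
N_r(m)=\max_{\substack{a+b=m\\a,b\geq1}}\left\{(r-1)^bN_r(a)+(r-1)^aN_r(b)+ab(r-2)^{m-2}\right\}.
\]
\end{thm}

For $r=3$ this recurrence was solved in \cite[Section 5.2]{PSY}: for $m\geq3$ one may take $a=2^k$, where $3\cdot2^{k-1}\leq m<3\cdot2^k$, except that $a=3$ when $m=6$. Our third result solves it asymptotically for every $r$. Given $\alpha>0$, define
\[
B(1)=0,\qquad B(m)=B(\floor{m/2})+B(\ceil{m/2})+\floor{m^2/4}\alpha^{-m}\quad(m\geq2).
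\]
For $\alpha>1$ and positive integers $s$, let
\[
\lambda_s(\alpha)=\frac{2B(s)}{s}+s\lambda(\alpha^s),\qquad
\Lambda(\alpha)=\max\left\{\lambda_s(\alpha)\colon s\text{ odd},\ s\leq\max\{1,2/\ln\alpha\}\right\}.
\]
Thus $\lambda_1=\lambda$, and $\Lambda(\alpha)$ is the largest of finitely many explicit series.

\begin{thm}\label{thm:asymp}
For each fixed $\alpha>1$,
\[
H(m,\alpha)=\left(\tfrac12\Lambda(\alpha)m+O(1)\right)\alpha^m.
\]
If $\lambda_s(\alpha)=\Lambda(\alpha)$, then $H(m,\alpha)=B(m)\alpha^m$ whenever $m=2^ks$ with $k\geq0$. Consequently, for each fixed $r\geq3$,
\[
\forb(m,r,M)=(1+c_r)m(r-1)^{m-1}+O\left((r-1)^m\right),\qquad\text{where }c_r=\frac{r-1}{2(r-2)^2}\Lambda(\alpha_r).
\]
\end{thm}

For example, $c_3\approx0.3907$ and $c_4\approx0.3779$. In \cite[Section 6]{PSY} it was suggested that $2H_2(m,\alpha)/(m\alpha^m)$ might tend to $\lambda(\alpha)$ for all $\alpha>1$. Our last result shows that this is false, and finds the first $r$ for which it fails.

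\begin{thm}\label{thm:threshold}
\begin{enumerate}
\item[(i)] $\Lambda(\alpha_r)=\lambda(\alpha_r)$ for $3\leq r\leq24$, whereas $\Lambda(\alpha_{25})>\lambda(\alpha_{25})$.
\item[(ii)] $\lim_{r\to\infty}c_r=\max_{x>0}\sum_{j\in\mathbb{Z}}2^{j-2}xe^{-2^jx}=0.360677\ldots$
\item[(iii)] The integers $r\geq3$ with $\Lambda(\alpha_r)=\lambda(\alpha_r)$ have natural density zero.
\end{enumerate}
\end{thm}

Section \ref{sec:prelim} collects the basic facts about supports and splits. In Section \ref{sec:convex} we prove Theorem \ref{thm:convex} by linearising $f$ and applying a variant of Zykov's symmetrisation \cite{Zykov}. In Section \ref{sec:exact} we deduce Theorem \ref{thm:exact}. We include there a short proof of \eqref{eq:sandwich}, so that our theorems do not depend on those of \cite{PSY}. Theorems \ref{thm:asymp} and \ref{thm:threshold} are proved in Sections \ref{sec:asymp} and \ref{sec:threshold}. In Section \ref{sec:further} we determine $H(m,\alpha)$ for $0<\alpha<1$ and state what remains open.

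\section{Preliminaries}\label{sec:prelim}
This section introduces supports, which link matrices with TCMs, and splits, which describe the 2-recursive TCMs.

\subsection{Supports}
As in \cite{DS,PSY}, we sort columns by their \emph{support}, the set of rows in which the entry is $0$ or $1$. A $(0,1)$-column on $X\subseteq[m]$ extends in exactly $(r-2)^{m-|X|}$ ways to a column on $[m]$ with support $X$.

Let $\G$ be a TCM on $[m]$. Call a pair $e\subseteq X$ \emph{free in $X$} if it is chosen in every triple $T$ with $e\subset T\subseteq X$, and let $n(\G,X)$ be the number of such pairs. The next identity is essentially \cite[Lemma 3.3]{PSY}.

\begin{lemma}\label{lem:count}
For every TCM $\G$ on $[m]$ and every $r\geq3$,
\[
\sum_{X\subseteq[m]}\bigl(1+|X|+n(\G,X)\bigr)(r-2)^{m-|X|}=(r-1)^m+m(r-1)^{m-1}+(r-2)^{m-2}\sum_e\alpha_r^{m_e}.
\]
\end{lemma}
\begin{proof}
The first two terms come from the binomial theorem. A pair $e$ is free in $X$ exactly when $X=e\cup Y$, where $Y$ is a subset of the $m_e$ vertices $z$ such that $e$ is chosen in $e\cup\{z\}$. Hence $e$ contributes $\sum_Y(r-2)^{m-2-|Y|}=(r-2)^{m-2}\alpha_r^{m_e}$.
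\end{proof}

\subsection{Splits}
Fix $\alpha>0$, and write $q=1/\alpha$ and $W(m)=q^mH_2(m,\alpha)$. When TCMs on $a$ and $b$ vertices are joined, the multiplicities in the first increase by $b$, those in the second increase by $a$, and the $ab$ new pairs have multiplicity $0$. Therefore, as observed in \cite[Lemma 5.1]{PSY},
\begin{equation}\label{eq:rec}
W(1)=0,\qquad W(m)=\max_{\substack{a+b=m\\a,b\geq1}}\{W(a)+W(b)+abq^m\}\quad(m\geq2).
\end{equation}
We call $(a,b)$ a \emph{split} of $m$, and an \emph{optimal split} if it attains the maximum. By \eqref{eq:rec}, $W$ is non-negative and superadditive, and $W(m)\geq B(m)$.

Recurrences of this shape also arise when Dasgupta's generalised clustering cost \cite[Section 6]{Dasgupta} is optimised on a complete graph. For a logarithmic cost the balanced splits are optimal \cite{PZF}, but for \eqref{eq:rec} this is not always so.

\begin{lemma}\label{lem:ratio}
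Let $\alpha\neq1$, and let $(a,b)$ be an optimal split of $m$ with $a\leq b$. Then both parts of any optimal split of $b$ are at most $a$. In particular, $b\leq2a$.
\end{lemma}
\begin{proof}
There is nothing to prove if $b=1$, so let $(b_1,b_2)$ be an optimal split of $b$. For any ordering $(x,y,z)$ of $b_1,b_2,a$, two applications of \eqref{eq:rec} give
\begin{align*}
W(m)&\geq W(x)+W(y)+W(z)+xyq^{x+y}+(x+y)zq^m\\
&=W(x)+W(y)+W(z)+q^m\left(xy+yz+zx+xyz\cdot\frac{\alpha^z-1}{z}\right),
\end{align*}
with equality for $(x,y,z)=(b_1,b_2,a)$. Only the factor $(\alpha^z-1)/z$ depends on the ordering, and it is strictly increasing in $z$ because $\alpha^z$ is strictly convex. Hence $a\geq b_1,b_2$.
\end{proof}

\section{Proof of Theorem \ref{thm:convex}}\label{sec:convex}
The proof has two steps. We first replace $w_f$ by a function of labellings, each term of which involves at most three vertices. We then merge sets of vertices, two at a time, without decreasing this function.

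\subsection{Labellings}
Put $\sigma(t)=f(t+1)-f(t)$. By convexity, $\sigma$ is non-decreasing and
\begin{equation}\label{eq:tangent}
f(n)\geq f(t)+(n-t)\sigma(t)\qquad\text{for all }n,t\in\mathbb{Z}.
\end{equation}
A \emph{labelling} is any function $\mu\colon[m]^{(2)}\to\mathbb{Z}$. A TCM on a subset of $[m]$ \emph{follows} $\mu$ if in each of its triples the chosen pair has the largest label, with ties allowed. Define
\[
\Phi(\mu)=\sum_{T\in[m]^{(3)}}\ \max_{e\in T^{(2)}}\sigma(\mu(e))+\sum_{e\in[m]^{(2)}}\bigl(f(\mu(e))-\mu(e)\sigma(\mu(e))\bigr).
\]

\begin{lemma}\label{lem:dual}
Let $\G$ be a TCM on $[m]$.
\begin{enumerate}
\item[(a)] If $\mu(e)=m_e^{\G}$ for all $e$, then $w_f(\G)\leq\Phi(\mu)$.
\item[(b)] If $\G$ follows a labelling $\mu$, then $\Phi(\mu)\leq w_f(\G)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Replace each maximum in $\Phi(\mu)$ by the value at the pair chosen by $\G$. This gives
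\[
\Phi(\mu)\geq\sum_e\Bigl(f(\mu(e))+\bigl(m_e^{\G}-\mu(e)\bigr)\sigma(\mu(e))\Bigr)
\]
for every $\mu$, and (a) follows. If $\G$ follows $\mu$, then equality holds because $\sigma$ is non-decreasing, and (b) follows from \eqref{eq:tangent}.
\end{proof}

\subsection{Symmetrisation}
\begin{definition}
A partition of $[m]$ is \emph{adapted} to a labelling $\mu$ if the following hold.
\begin{enumerate}
\item[(A1)] For any two distinct parts $U,V$, all pairs between $U$ and $V$ have the same label, denoted by $\mu(U,V)$.
\item[(A2)] Every label inside a part is at least every label between two distinct parts.
\item[(A3)] Each part carries a 2-recursive TCM that follows $\mu$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:merge}
Suppose that $\mu$ has an adapted partition with $k\geq2$ parts. Then some labelling $\mu'$ with $\Phi(\mu')\geq\Phi(\mu)$ has an adapted partition with $k-1$ parts.
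\end{lemma}
\begin{proof}
Choose distinct parts $U,V$ with $t=\mu(U,V)$ as large as possible, and merge them into one part $S=U\cup V$. By (A1), (A2) and the choice of $t$, the new partition has the following property under $\mu$:
\begin{equation}\label{eq:separate}
\text{labels inside parts are at least $t$, and labels between parts are at most $t$.}
\end{equation}
For $x\in S$, let $\psi(x)$ be the sum of those terms of $\Phi(\mu)$ whose pair or triple meets $S$ exactly in $\{x\}$. Pick $s\in S$ maximising $\psi$. Define
\[
\mu'(xz)=\mu(sz)\qquad\text{for all }x\in S,\ z\notin S,
\]
and let $\mu'=\mu$ on all other pairs. Labels inside the new parts are unchanged, and each label between them is a copy of an old such label. So \eqref{eq:separate} also holds under $\mu'$.

We compare $\Phi(\mu')$ with $\Phi(\mu)$ term by term. Pairs and triples contained in $S$ or disjoint from $S$ keep their labels. If a triple meets $S$ in exactly two vertices $x,y$, then by \eqref{eq:separate} its largest label is $\mu(xy)=\mu'(xy)$ under both labellings, so its term is unchanged. Finally, for each $x\in S$, the terms of $\Phi(\mu')$ whose pair or triple meets $S$ exactly in $\{x\}$ add up to $\psi(s)$. Hence
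\[
\Phi(\mu')-\Phi(\mu)=\sum_{x\in S}\bigl(\psi(s)-\psi(x)\bigr)\geq0.
\]

It remains to check that the new partition is adapted to $\mu'$. Condition (A1) follows from the definition of $\mu'$ and from (A1) for $\mu$. Condition (A2) follows from \eqref{eq:separate}. For (A3), keep the TCMs on the parts other than $S$, and give $S$ the join of the TCMs on $U$ and $V$. A triple in $S$ that meets both $U$ and $V$ chooses its pair inside $U$ or $V$, and this pair has the largest label by (A2) for the old partition. So the join follows $\mu$, which agrees with $\mu'$ on $S^{(2)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:convex}]
Let $\G$ be any TCM on $[m]$ and put $\mu(e)=m_e^{\G}$. The partition into singletons is adapted to $\mu$. After $m-1$ applications of Lemma \ref{lem:merge}, we reach a labelling $\mu^*$ with $\Phi(\mu^*)\geq\Phi(\mu)$ to which the partition with one part is adapted. By (A3), some 2-recursive TCM $\G^*$ on $[m]$ follows $\mu^*$. Lemma \ref{lem:dual} now gives
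\[
w_f(\G)\leq\Phi(\mu)\leq\Phi(\mu^*)\leq w_f(\G^*).
\]
For the last assertion take $f(x)=\alpha^x$.
\end{proof}

\section{Proof of Theorem \ref{thm:exact}}\label{sec:exact}
In this section we prove the two inequalities in \eqref{eq:sandwich} and combine them with Theorem \ref{thm:convex}. For a matrix $A$ and a triple $T$ of rows, let $C_T$ be the set of vectors in $\{0,1\}^T$ that occur as restrictions of columns of $A$. Then $A$ avoids $M$ if and only if no $C_T$ contains a non-constant vector together with its complement. In that case $|C_T|\leq5$ for all $T$.

\subsection{Upper bound}
In place of the analysis of good and bad choices in \cite{PSY}, we use standard monomials. This is a familiar route to Sauer-type bounds; see Frankl and Pach \cite{FP} and Anstee, R\'onyai and Sali \cite{ARS}.

Order the subsets of $[m]$ by declaring $S'<S$ if $\sum_{i\in S'}2^i<\sum_{i\in S}2^i$, and write $x_S=\prod_{i\in S}x_i$. Given $C\subseteq\{0,1\}^X$, call $S\subseteq X$ \emph{standard for $C$} if $x_S$, as a real function on $C$, is not in the span of the functions $x_{S'}$ with $S'\subseteq X$ and $S'<S$.

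The monomials span all functions on $C$, so the standard ones form a basis and there are exactly $|C|$ standard sets. Moreover, subsets of standard sets are standard. Indeed, if $S'<S$ and $i\notin S$, then $S'\cup\{i\}<S\cup\{i\}$. So a relation showing that $S$ is not standard, multiplied by $x_i$, shows that $S\cup\{i\}$ is not standard.

\begin{prop}\label{prop:upper}
Let $r\geq3$, and let $A$ be a simple $m$-rowed $r$-matrix with $|C_T|\leq5$ for every triple $T$. Then
\[
|A|\leq(r-1)^m+m(r-1)^{m-1}+(r-2)^{m-2}H(m,\alpha_r).
\]
\end{prop}
\begin{proof}
Two pairs in a triple $T$, together with their subsets, make up six sets. Hence at most one pair is standard for $C_T$. Define a TCM $\G$ by choosing this pair in $T$ if it exists, and an arbitrary pair otherwise.

For $X\subseteq[m]$, let $C(X)\subseteq\{0,1\}^X$ consist of the restrictions to $X$ of the columns of $A$ with support $X$. If $T\subseteq X$ is a triple, then each vector of $C(X)$ restricts to a vector of $C_T$, so each linear relation between monomials on $C_T$ also holds on $C(X)$. Thus a subset of $T$ that is standard for $C(X)$ is standard for $C_T$.

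It follows that every pair that is standard for $C(X)$ is free in $X$. No larger set is standard, since otherwise all three pairs of some triple would be free in $X$. Therefore $|C(X)|\leq1+|X|+n(\G,X)$. Since $|A|\leq\sum_X|C(X)|(r-2)^{m-|X|}$, Lemma \ref{lem:count} finishes the proof.
\end{proof}

\subsection{Lower bound construction}
The following is the construction of \cite{PSY}, described column by column.

\begin{prop}\label{prop:lower}
For $r\geq3$, $\forb(m,r,M)\geq(r-1)^m+m(r-1)^{m-1}+(r-2)^{m-2}H_2(m,\alpha_r)$.
\end{prop}
\begin{proof}
Let $\G$ be a 2-recursive TCM attaining $H_2(m,\alpha_r)$. Number its vertices so that, in each join used to build it, all of $V_1$ precedes all of $V_2$. Then no triple $x<y<z$ chooses $xz$, so a pair that is free in $X$ consists of consecutive elements of $X$.

For each $X=\{v_1<\cdots<v_k\}$, take the $k+1$ columns $1^i0^{k-i}$ on $X$, and for each pair $v_iv_{i+1}$ free in $X$ take the column $1^{i-1}\,0\,1\,0^{k-i-1}$. Let $A$ consist of all extensions of these columns by entries from $\{2,\ldots,r-1\}$ outside $X$. Then $A$ is simple, and it has the required size by Lemma \ref{lem:count}.

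Let $T=\{x<y<z\}$. Apart from $000,100,110,111$, the set $C_T$ can contain only $010$, if $xy$ is chosen in $T$, or $101$, if $yz$ is chosen in $T$. So it contains no complementary pair of non-constant vectors, and $A$ avoids $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
By Theorem \ref{thm:convex}, the bounds in Propositions \ref{prop:upper} and \ref{prop:lower} coincide. For $\alpha=\alpha_r$ we have $N_r(m)=(r-1)^mW(m)/(r-2)^2$, so the recurrence for $N_r$ is a rescaling of \eqref{eq:rec}.
\end{proof}

\section{Proof of Theorem \ref{thm:asymp}}\label{sec:asymp}
In this section and the next, $\alpha>1$ and $\eps=\ln\alpha$. By Theorem \ref{thm:convex}, $H(m,\alpha)=W(m)\alpha^m$. We treat the ranges $m\leq2/\eps$ and $m>2/\eps$ separately.

\subsection{Splits of small numbers}
\begin{lemma}\label{lem:elementary}
If $0<x\leq y\leq1$, then $0\leq ye^{-y}-xe^{-x}\leq(y-x)(1-\frac12xy)e^{-x-y}$.
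\end{lemma}
\begin{proof}
The function $te^{-t}$ is increasing on $[0,1]$, which gives the first inequality. For the second, multiply by $e^{x+y}$ and use
\[
ye^x-xe^y=(y-x)-xy\sum_{k\geq2}\frac{y^{k-1}-x^{k-1}}{k!}\leq(y-x)\left(1-\frac{xy}{2}\right).\qedhere
\]
\end{proof}

\begin{prop}\label{prop:halve}
If $2\leq m\leq2/\eps$, then $(\floor{m/2},\ceil{m/2})$ is an optimal split of $m$, and hence $W(m)=B(m)$.
\end{prop}
\begin{proof}
We use induction on $m$. Let $(a,b)$ be an optimal split with $a\leq b$. We may assume that $b\geq a+2$, and then $a\geq2$ by Lemma \ref{lem:ratio}. By induction,
\[
(x_1,x_2)=(\floor{a/2},\ceil{a/2})\quad\text{and}\quad(y_1,y_2)=(\floor{b/2},\ceil{b/2})
\]
are optimal splits of $a$ and $b$. Lemma \ref{lem:ratio} gives $x_i\leq y_i\leq a\leq1/\eps$. Put $\phi(t)=tq^t$. Lemma \ref{lem:elementary}, applied to $\eps x_i$ and $\eps y_i$, yields
\begin{equation}\label{eq:phi}
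0\leq\phi(y_i)-\phi(x_i)\leq(y_i-x_i)q^{x_i+y_i}\qquad(i=1,2).
\end{equation}

Let $K(x,y)=\phi(x)\phi(y)-xyq^m$, and let $Q$ be the sum of the six pairwise products of $x_1,x_2,y_1,y_2$. Then
\[
W(m)=W(x_1)+W(x_2)+W(y_1)+W(y_2)+Qq^m+K(x_1,x_2)+K(y_1,y_2).
\]
The value in \eqref{eq:rec} of the split $(x_1+y_2,x_2+y_1)$ is at least the same expression with its last two terms replaced by $K(x_1,y_2)+K(x_2,y_1)$. This replacement adds
\[
(y_1-x_1)(y_2-x_2)q^m-\bigl(\phi(y_1)-\phi(x_1)\bigr)\bigl(\phi(y_2)-\phi(x_2)\bigr),
\]
which is non-negative by \eqref{eq:phi}. So this split is also optimal. Its parts differ by $|(y_2-y_1)-(x_2-x_1)|\leq1$.
\end{proof}

\subsection{Splits of large numbers}
For larger $m$ we add a correction to $W(m)$, namely the amount that each copy of a TCM on $m$ vertices would gain if equal copies were joined in pairs indefinitely. Define, for $x,y>0$,
\[
D(x)=\sum_{j\geq1}2^{j-2}x^2e^{-2^jx},\qquad\Delta(x,y)=D(x)+D(y)-D(x+y)-xye^{-x-y}.
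\]
The correction is $\delta(n)=\frac12n^2\lambda(\alpha^n)=\eps^{-2}D(\eps n)$. It satisfies
\begin{equation}\label{eq:defect}
\delta(a)+\delta(b)-\delta(a+b)-abq^{a+b}=\eps^{-2}\Delta(\eps a,\eps b).
\end{equation}
Put $g(n)=B(n)+\delta(n)=\frac12n\lambda_n(\alpha)$. For $n\geq2$, the definition of $B$ and \eqref{eq:defect} give
\begin{equation}\label{eq:g}
g(n)=g(a)+g(b)-\eps^{-2}\Delta(\eps a,\eps b),\qquad\text{where }a=\floor{n/2},\ b=\ceil{n/2}.
\end{equation}

\begin{lemma}\label{lem:large}
We have $\Delta(x,x)=0$ for all $x>0$. If $0<x\leq y\leq2x$ and $x+y\geq2$, then $\Delta(x,y)\geq0$.
\end{lemma}
\begin{proof}
Write $x=c-h$ and $y=c+h$. Shifting the index in the series for $D(2c)$ gives
\[
\Delta(x,y)=\frac12\left(xe^{-x}-ye^{-y}\right)^2+\sum_{j\geq2}2^{j-2}\left(x^2e^{-2^jx}+y^2e^{-2^jy}-2c^2e^{-2^jc}\right).
\]
This vanishes when $h=0$. Now suppose that $h>0$; the hypotheses say that $c\geq1$ and $c\geq3h$. With $t=2^{j-1}\geq2$, the bracket in the $j$th summand equals
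\[
\left(xe^{-tx}-ye^{-ty}\right)^2-2h^2e^{-2tc}=e^{-2tc}\left(4\bigl(c\sinh(th)-h\cosh(th)\bigr)^2-2h^2\right).
\]
So it suffices to show that $c\sinh(th)-h\cosh(th)\geq h/\sqrt2$. The left side increases with $t$, as $c>h$, so we may take $t=2$.

We have $c\tanh(2h)\geq3h\tanh(2/3)$. For $h\leq1/3$ this follows from $c\geq1$ and the concavity of $\tanh$ on $[0,\infty)$, and for $h\geq1/3$ it follows from $c\geq3h$. Since $3\tanh(2/3)>1.74$,
\[
c\sinh(2h)-h\cosh(2h)=\cosh(2h)\bigl(c\tanh(2h)-h\bigr)>0.74h>h/\sqrt2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:asymp}]
Write $\Lambda=\Lambda(\alpha)$. By \eqref{eq:g} and Lemma \ref{lem:large}, $g(2n)=2g(n)$. Thus $\lambda_n(\alpha)$ depends only on the odd part of $n$. We claim that
\begin{equation}\label{eq:potential}
\tfrac12m\lambda_m(\alpha)=g(m)\leq W(m)+\delta(m)\leq\tfrac12\Lambda m\qquad\text{for all }m\geq1.
\end{equation}
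Only the last inequality needs proof, and we use induction. If $m=1$ or $m\leq2/\eps$, then $W(m)+\delta(m)=g(m)$ by Proposition \ref{prop:halve}, and the odd part of $m$ is one of the values $s$ in the definition of $\Lambda$. Otherwise, let $(a,b)$ be an optimal split with $a\leq b$. Lemmas \ref{lem:ratio} and \ref{lem:large} give $\Delta(\eps a,\eps b)\geq0$, so by \eqref{eq:defect},
\[
W(m)+\delta(m)\leq W(a)+\delta(a)+W(b)+\delta(b)\leq\tfrac12\Lambda m.
\]
This proves \eqref{eq:potential}, and in particular $W(m)\leq\frac12\Lambda m$.

Now let $\lambda_s(\alpha)=\Lambda$. For $m=2^ks$, equality holds throughout \eqref{eq:potential}, so
\[
W(m)=B(m)=\tfrac12\Lambda m-\delta(m).
\]
An arbitrary $m$ is a sum of distinct numbers of the form $2^ks$ and a remainder smaller than $s$. As $W$ is non-negative and superadditive,
\[
W(m)\geq\tfrac12\Lambda(m-s)-\sum_{k\geq0}\delta(2^ks).
\]
The series converges because $\delta(n)=O(n^2q^{2n})$. Hence $W(m)=\frac12\Lambda m+O(1)$. The formula for $\forb(m,r,M)$ follows from Theorem \ref{thm:exact}.
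\end{proof}

\section{Proof of Theorem \ref{thm:threshold}}\label{sec:threshold}
By \eqref{eq:g}, the comparison of $\lambda_s$ with $\lambda_1$ depends on the sign of $\Delta(x,y)$ for $x+y\leq2$. We write $\Delta$ as a non-negative term plus a very small oscillating one. Let
\[
R(x)=\sum_{j\leq0}2^{j-2}x^2e^{-2^jx},\qquad P(x)=D(x)+R(x),\qquad p(x)=\frac{P(x)}x=\sum_{j\in\mathbb{Z}}2^{j-2}xe^{-2^jx},
\]
and let $E(x,y)=R(x+y)-R(x)-R(y)-xye^{-x-y}$. Then $p(2x)=p(x)$, $0\leq R(x)\leq x^2/2$, and
\begin{equation}\label{eq:decompose}
\Delta(x,y)=E(x,y)+P(x)+P(y)-P(x+y).
\end{equation}

\subsection{Two estimates}
\begin{lemma}\label{lem:E}
If $0<x\leq y\leq2$ and $h=(y-x)/2$, then $E(x,y)\geq\frac27h^2xy\left(1-\frac{xy}{16}\right)e^{-x-y}\geq0$.
\end{lemma}
\begin{proof}
We use $R(x)=\frac14x^2e^{-x}+2R(x/2)$ and then Lemma \ref{lem:elementary} for $x/2$ and $y/2$:
\begin{align*}
E(x,y)-2E\left(\frac x2,\frac y2\right)&=h^2e^{-x-y}-\left(\frac y2e^{-y/2}-\frac x2e^{-x/2}\right)^2\\
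&\geq h^2e^{-x-y}\left(1-\left(1-\frac{xy}8\right)^2\right)=\frac14h^2xy\left(1-\frac{xy}{16}\right)e^{-x-y}.
\end{align*}
Call the last expression $L(x,y)$. Then $2^kL(x/2^k,y/2^k)\geq8^{-k}L(x,y)$, while $2^kE(x/2^k,y/2^k)\to0$ as $k\to\infty$. Iterating the inequality therefore gives $E(x,y)\geq\frac87L(x,y)$.
\end{proof}

The next lemma is an instance of the classical Fourier analysis of dyadic sums; see \cite{FGD}.

\begin{lemma}\label{lem:P}
The function $p$ is not constant, and its maximum is $p^*=0.360677\ldots$ For all $x>0$,
\[
\left|p(x)-\frac1{4\ln2}\right|\leq3.57\cdot10^{-6}\qquad\text{and}\qquad|P''(x)|\leq\frac{2.95\cdot10^{-4}}{x}.
\]
\end{lemma}
\begin{proof}
Put $\tau=2\pi/\ln2$. The smooth function $u\mapsto p(2^u)$ has period $1$, and
\[
\int_0^1p(2^u)e^{2\pi iku}\,du=\frac1{4\ln2}\int_0^\infty x^{i\tau k}e^{-x}\,dx=\frac{\Gamma(1+i\tau k)}{4\ln2}.
\]
Hence $p(x)=\frac1{4\ln2}\sum_{k\in\mathbb{Z}}\Gamma(1+i\tau k)x^{-i\tau k}$. For $k\geq1$, the reflection formula gives
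\[
\gamma_k:=|\Gamma(1\pm i\tau k)|=\sqrt{\frac{\pi\tau k}{\sinh(\pi\tau k)}}.
\]
So $4.942\cdot10^{-6}<\gamma_1<4.943\cdot10^{-6}$ and $\gamma_{k+1}/\gamma_k\leq\sqrt2e^{-\pi\tau/2}<10^{-6}$. In particular, $p$ is not constant, and $p^*$ is within $10^{-11}$ of $(1+2\gamma_1)/(4\ln2)$. The two stated bounds follow from $\tau\sqrt{1+\tau^2}<82.67$ and
\[
\left|p(x)-\frac1{4\ln2}\right|\leq\frac1{2\ln2}\sum_{k\geq1}\gamma_k,\qquad x|P''(x)|\leq\frac1{2\ln2}\sum_{k\geq1}\tau k\sqrt{1+\tau^2k^2}\,\gamma_k.\qedhere
\]
\end{proof}

\subsection{Small $r$}
\begin{proof}[Proof of Theorem \ref{thm:threshold}(i)]
We begin by evaluating $\lambda(\alpha)$ and $\lambda_3(\alpha)=\frac23(\alpha^{-2}+2\alpha^{-3})+3\lambda(\alpha^3)$ at six points. Nine terms of each series leave an error below $10^{-12}$, and the values, rounded to six decimals, are as follows.
\[
\begin{array}{|c|c|c|c|c|c|c|}\hline
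r&20&21&22&23&24&25\\\hline
\lambda(\alpha_r)&12.377022&13.096733&13.816577&14.536544&15.256628&15.976826\\\hline
\lambda_3(\alpha_r)&12.376526&13.096298&13.816248&14.536349&15.256573&15.976896\\\hline
\end{array}
\]
The last column shows that $\Lambda(\alpha_{25})>\lambda(\alpha_{25})$.

Now let $3\leq r\leq24$ and $\alpha=\alpha_r$, so that $\eps\geq\ln(23/22)>0.0444$. It suffices to prove that
\begin{equation}\label{eq:goal}
\Delta(a\eps,(a+1)\eps)\geq0\qquad\text{for all integers $a\geq1$ with }(2a+1)\eps\leq2.
\end{equation}
Indeed, \eqref{eq:g} and induction then give $g(s)\leq sg(1)$, that is, $\lambda_s(\alpha)\leq\lambda(\alpha)$, for all $s\leq2/\eps$.

\medskip
\noindent\textbf{Case 1.} $a\geq2$. Put $c=(a+\frac12)\eps$, $h=\eps/2$, $x=c-h$ and $y=c+h$. Then $0.111\leq c\leq1$ and $c\geq5h$. Since $P(x+y)=2P(c)$, Taylor's formula and Lemma \ref{lem:P} give
\begin{align*}
|P(x)+P(y)-P(x+y)|&\leq2.95\cdot10^{-4}\int_0^h(h-t)\frac{2c}{c^2-t^2}\,dt\\
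&\leq2.95\cdot10^{-4}\int_0^h(h-t)\frac2c\left(1+\frac{t^2}{24h^2}\right)dt\\
&=2.95\cdot10^{-4}\cdot\frac{145}{144}\cdot\frac{h^2}c<2.98\cdot10^{-4}\cdot\frac{h^2}c.
\end{align*}
On the other hand, $\frac{24}{25}c^2\leq xy\leq c^2$, so Lemma \ref{lem:E} gives
\[
E(x,y)\geq\frac{48}{175}c^3\left(1-\frac{c^2}{16}\right)e^{-2c}\cdot\frac{h^2}c.
\]
The coefficient of $h^2/c$ here has positive logarithmic derivative on $(0,1]$, and it exceeds $3\cdot10^{-4}$ at $c=0.111$. So \eqref{eq:goal} follows from \eqref{eq:decompose}.

\medskip
\noindent\textbf{Case 2.} $a=1$ and $r\leq19$. Now $0.057<\ln(18/17)\leq\eps\leq2/3$. We have $P(\eps)+P(2\eps)-P(3\eps)=3\eps(p(\eps)-p(3\eps))$, so \eqref{eq:decompose} and Lemmas \ref{lem:E} and \ref{lem:P} give
\[
\Delta(\eps,2\eps)\geq\frac\eps7\left(\eps^3\left(1-\frac{\eps^2}8\right)e^{-3\eps}-1.5\cdot10^{-4}\right).
\]
The function $\eps^3(1-\eps^2/8)e^{-3\eps}$ has positive logarithmic derivative on $(0,2/3]$, and it exceeds $1.55\cdot10^{-4}$ at $\eps=0.057$. This proves \eqref{eq:goal}.

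\medskip
\noindent\textbf{Case 3.} $a=1$ and $20\leq r\leq24$. By \eqref{eq:g}, $\Delta(\eps,2\eps)=\frac32\eps^2(\lambda(\alpha)-\lambda_3(\alpha))$, which is positive by the table.
\end{proof}

\subsection{Large $r$}
\begin{proof}[Proof of Theorem \ref{thm:threshold}(ii) and (iii)]
We first show that
\begin{equation}\label{eq:limit}
\tfrac12\eps\Lambda(\alpha)\to p^*\qquad\text{as }\eps\to0.
\end{equation}
Since $E\geq0$ in the range of Lemma \ref{lem:E}, induction on $s$ gives $\eps^2B(s)\leq R(\eps s)$ for all $s\leq2/\eps$. For these $s$,
\[
\tfrac12\eps\lambda_s(\alpha)=\frac{\eps^2B(s)+D(\eps s)}{\eps s}\leq p(\eps s)\leq p^*.
\]
Hence $\frac12\eps\Lambda(\alpha)\leq p^*$ whenever $\eps\leq2$. Conversely, fix $x$ with $p(x)=p^*$ and put $s=\ceil{x/\eps}$. By \eqref{eq:potential}, as $\eps\to0$,
\[
\tfrac12\eps\Lambda(\alpha)\geq\tfrac12\eps\lambda_s(\alpha)\geq\frac{D(\eps s)}{\eps s}\longrightarrow\frac{D(x)}x\geq p^*-\frac x2.
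\]
Since $p(x/2)=p(x)$, we may take $x$ arbitrarily small, and \eqref{eq:limit} follows. This proves (ii), because $\eps_r=\ln\alpha_r$ satisfies $\eps_r\sim1/r\sim(r-1)/(r-2)^2$.

For (iii), let $Z$ be the set of $r$ with $\Lambda(\alpha_r)=\lambda(\alpha_r)$. We may assume that $Z$ is infinite. For $r\in Z$,
\[
\tfrac12\eps_r\Lambda(\alpha_r)=D(\eps_r)/\eps_r\leq p(\eps_r)\leq p^*,
\]
so $p(\eps_r)\to p^*$ along $Z$ by \eqref{eq:limit}. The function $u\mapsto p(2^{-u})$ is real-analytic, $1$-periodic and non-constant, so its set $U$ of maximum points is finite modulo $1$. By compactness, and since $r\eps_r\to1$, the distance from $\log_2r$ to $U$ tends to $0$ along $Z$.

Fix $\eta\in(0,1)$. The numbers $r\in[1,N]$ for which $\log_2r$ is within $\eta$ of $U$ lie in $O(\log N)$ intervals of total length $O(\eta N)$, with absolute implied constants. So $Z$ has upper density $O(\eta)$, and letting $\eta\to0$ completes the proof.
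\end{proof}

\section{Further results and open questions}\label{sec:further}
The values of $H(m,\alpha)$ for $\alpha<1$ were also raised in \cite[Section 6]{PSY}. For positive $\alpha$ our arguments determine them.

\begin{thm}
If $0<\alpha<1$, then $H(m,\alpha)=B(m)\alpha^m$ for every $m\geq1$.
\end{thm}
\begin{proof}
Theorem \ref{thm:convex} and Lemma \ref{lem:ratio} cover this range of $\alpha$. The proof of Proposition \ref{prop:halve} used the assumptions $\alpha>1$ and $m\leq2/\eps$ only to obtain \eqref{eq:phi}. When $\alpha<1$, the function $\phi(t)=tq^t$ is increasing for $t>0$. Also, for $0<x\leq y$,
\[
\phi(y)-\phi(x)=(y\alpha^x-x\alpha^y)q^{x+y}\leq(y-x)q^{x+y},
\]
because $(\alpha^x-1)/x\leq(\alpha^y-1)/y$. So \eqref{eq:phi} holds with no restriction on $m$, and $W(m)=B(m)$ for all $m$.
\end{proof}

Proposition \ref{prop:upper} assumes less than the avoidance of $M$. Hence the formula in Theorem \ref{thm:exact} is also the largest size of a simple $m$-rowed $r$-matrix in which every three rows carry at most five of the eight $(0,1)$-patterns.

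Theorem \ref{thm:exact} computes $\forb(m,r,M)$ in $O(m^2)$ arithmetic operations. For $r\geq4$, however, we have named an optimal split only when $m\leq2/\ln\alpha_r$, or when $m=2^ks$ with $\lambda_s(\alpha_r)=\Lambda(\alpha_r)$.

\begin{question}
Fix $r\geq4$. Is it true that every sufficiently large $m$ has an optimal split with one part of the form $2^ks$, where $\lambda_s(\alpha_r)=\Lambda(\alpha_r)$?
\end{question}

\end{document}
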